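\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}

\title[Gaussian Riesz transforms]{A short proof of the weak type theorem\\ for general Gaussian Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarino, Ciatti and Sj\"ogren proved that a Riesz transform of a general
Ornstein--Uhlenbeck semigroup is of weak type $(1,1)$ for the invariant measure
exactly when its order is $1$ or $2$. We give a short, self-contained proof of
both implications, with no kernel estimates. For orders $1$ and $2$, the good
part of a function is obtained from one variational inequality in $L^2$.
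Higher orders are excluded by computing the mean value of the transform of an
exponential.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the behaviour on $L^1$ of the Riesz transforms of
an Ornstein--Uhlenbeck semigroup in $\R^n$, $n\ge1$. The data are two real
$n\times n$ matrices, the covariance $Q$ and the drift $B$, and we assume only
that
\begin{enumerate}
\item[(h1)] $Q=Q^*>0$;
\item[(h2)] the spectrum of $B$ lies in the open left half-plane.
\end{enumerate}
For $0<t\le\infty$, let $\gamma_t$ be the centred Gaussian probability measure
with covariance matrix
\[
Q_t=\int_0^t e^{sB}\,Q\,e^{sB^*}\,ds .
\]
The semigroup is
\begin{equation}\label{Kolmogorov}
\mathcal H_tf(x)=\int f(e^{tB}x-y)\,d\gamma_t(y),\qquad t>0.
\end{equation}
It has $\gamma_\infty$ as its invariant measure, and its generator is
\[
\mathcal Lf(x)=\frac12\tr\big(Q\nabla^2f\big)(x)+\langle Bx,\nabla f(x)\rangle .
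\]
In general, $\mathcal L$ is neither self-adjoint nor normal in
$L^2(\gamma_\infty)$. With $P_0^\perp f=f-\int f\,d\gamma_\infty$, the negative
powers of $-\mathcal L$ are defined, as in \cite{MN,CCS}, by
\begin{equation}\label{potential}
\mathcal I_af=(-\mathcal L)^{-a}P_0^\perp f
=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}\,\mathcal H_tP_0^\perp f\,dt,
\qquad a>0 .
\end{equation}
To each nonzero multiindex $\alpha\in\N^n$ corresponds the Riesz transform of
order $|\alpha|$,
\[
R^{(\alpha)}f=D^\alpha\,\mathcal I_{|\alpha|/2}f,\qquad f\in L^2(\gamma_\infty),
\]
where $D=(\partial_1,\dots,\partial_n)$ acts on distributions. It is of weak
type $(1,1)$ if
\[
\gamma_\infty\{|R^{(\alpha)}f|>\lambda\}\le\frac C\lambda\,\|f\|_{L^1(\gamma_\infty)},
\qquad\lambda>0,
\]
for all $f\in L^2(\gamma_\infty)$. In that case $R^{(\alpha)}$ extends by
density to $L^1(\gamma_\infty)$, and the extension satisfies the same
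inequality.

\medskip

When $Q=-B=I$, the $L^p$ boundedness of these operators for $1<p<\infty$ is due
to Meyer \cite{Meyer}, and the weak type $(1,1)$ problem was settled in a
series of papers including \cite{Muck,FGS,FS,GMST}. Mauceri and Noselli
\cite{MN} obtained the $L^p$ bounds for general $Q$ and $B$, and the weak type
of the first-order transforms for a restricted class of drifts. The complete
answer was found by Casarino, Ciatti and Sj\"ogren \cite{CCS}, and this is the
result we shall prove anew.

\begin{theorem}\label{main}
Assume {\rm(h1)} and {\rm(h2)}. If $|\alpha|\le2$, then $R^{(\alpha)}$ is of
weak type $(1,1)$ with respect to $\gamma_\infty$. If $|\alpha|>2$, it is not.
\end{theorem}

More precisely, for $|\alpha|\le2$ and real $f$ we shall obtain
\begin{equation}\label{weak}
\gamma_\infty\{|R^{(\alpha)}f|>\lambda\}\le\frac{2M}\lambda\,\|f\|_{L^1(\gamma_\infty)},
\qquad\lambda>0,
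\end{equation}
where $M$ is the operator norm of $R^{(\alpha)}$ on $L^2(\gamma_\infty)$.

\medskip

In \cite{CCS}, both implications are proved by a long analysis of the Mehler
kernel. A different way to weak type estimates was opened by Ouyang, Spector
and Stockdale \cite{OSS}, in the Euclidean setting. They solve an obstacle
problem to write $f$ as a bounded function plus a function whose potential
lives on a small set, and then use the fact that differentiation is local. This
idea is theirs, and so is the computation giving the constant $2$ in
\eqref{weak}. The method was applied to the standard Ornstein--Uhlenbeck
operator by Guti\'errez and Manfredi \cite{GM} in order $1$, and by Chen, Chewi,
Lu and Zhang \cite{CCLZ} in order $2$. Versions for generators that need not be
self-adjoint are due to Ouhabaz \cite{Ouh} and to Ba\~nuelos, Hormozi and
Volberg \cite{BHV}, the latter based on work of Br\'ezis and Strauss \cite{BS}.
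Given the $L^2$ bounds, the positive half of Theorem~\ref{main} can be deduced
from \cite[Sections 2 and 3]{BHV}; see \cite[Corollary 6.2]{BHV} for the
analogous deduction in the inverse Gaussian setting. On that route, one
realizes $(-\mathcal L)^{|\alpha|/2}$ as the negative generator of a semigroup
on both $L^1$ and $L^2$, solves a shifted and penalized equation for the
potential, and then removes the penalization and the shift.

Our proof differs from the earlier ones in two respects. First, we take as
unknown the bounded part of $f$ rather than the potential. It is sought in the
set $\{g:0\le g\le\lambda,\ \int g=\int f\}$, so the bounds it must satisfy hold
by definition, and so does the regularity of the potential. Only the bounded
operator $\mathcal I_a$ on $L^2$ is involved. We need no domains of fractional
powers, no semigroup theory in $L^1$ and no Lewy--Stampacchia estimate. For the
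Laplace--Beltrami operator, the corresponding formulation is the definition of
partial balayage by energy minimization; see \cite{GR}.

Second, the pointwise counterexample of \cite[Section 10]{CCS}, which is the
only one we know of for general $Q$ and $B$, is replaced by a comparison of
degrees. The mean value of the transform of a normalized exponential is a
polynomial of degree $|\alpha|$ in the frequency, whereas a weak type estimate
allows at most quadratic growth. The closest result known to us is the lower
bound in \cite{CCLZ} for the $L^p$ norms, as $p\to1$, of the standard transforms
of even order. By interpolation, it excludes the weak type of those transforms
in orders $4,6,\dots$.

\medskip

In Section~\ref{prelim} we normalize $Q_\infty$ and let $\mathcal L$ act on
Hermite polynomials. Section~\ref{powers} gives the $L^2$ bounds and a maximum
principle for $\mathcal I_a$. The decomposition is constructed in
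Section~\ref{decomp}, and \eqref{weak} is derived from it in
Section~\ref{sufficiency}. Section~\ref{necessity}, which is independent of the
two preceding sections, treats the orders $|\alpha|>2$.

All our operators are real, so we may and shall take all functions
real-valued. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\gamma_\infty)$ and
$(\cdot,\cdot)$ for the inner product of $L^2$. Further, $L^2_0$ is the subspace
of functions with mean value $0$, and $v^\pm=\max(\pm v,0)$.

\section{Normalization and preliminaries}\label{prelim}

The change of variables $x\mapsto Q_\infty^{-1/2}x$ replaces $Q$ and $B$ by
$Q_\infty^{-1/2}QQ_\infty^{-1/2}$ and $Q_\infty^{-1/2}BQ_\infty^{1/2}$, which
again satisfy (h1) and (h2), and it replaces $Q_\infty$ by $I$. It turns
$D^\alpha$ into $p(D)$, where $p(\xi)=(Q_\infty^{-1/2}\xi)^\alpha$. Thus we
assume from now on that $Q_\infty=I$, so that $\gamma=\gamma_\infty$ is the
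standard Gaussian measure, and we study
\[
R=p(D)\,\mathcal I_{m/2},
\]
where $p$ is any nonzero real homogeneous polynomial of degree $m\ge1$.
Integrating the derivative of $e^{sB}Qe^{sB^*}$ over $(0,\infty)$, we get
\begin{equation}\label{Lyapunov}
B+B^*=-Q.
\end{equation}
We let $2\omega>0$ be the smallest eigenvalue of $Q$.

The formal adjoint of $\partial_j$ in $L^2$ is $\partial_j^*=x_j-\partial_j$.
The Hermite polynomials $H_\beta=(\partial_1^*)^{\beta_1}\cdots
(\partial_n^*)^{\beta_n}1$, $\beta\in\N^n$, form an orthogonal basis of $L^2$,
and $\partial_jH_\beta=\beta_jH_{\beta-e_j}$. Let $\mathcal C_k$ be the span of
the $H_\beta$ with $|\beta|=k$, with $\mathcal C_k=\{0\}$ for $k<0$. Then
$\partial_j$ maps $\mathcal C_k$ into $\mathcal C_{k-1}$, and $\partial_j^*$
maps it into $\mathcal C_{k+1}$. Since $\sum_j\partial_j^*\partial_jH_\beta
=|\beta|H_\beta$,
\begin{equation}\label{number}
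\sum_{j=1}^n\|\partial_ju\|_2^2=k\,\|u\|_2^2,\qquad u\in\mathcal C_k .
\end{equation}

By \eqref{Kolmogorov}, Jensen's inequality and the invariance of $\gamma$, each
$\mathcal H_t$ is a contraction on $L^2$ which preserves positivity and fixes
the constants. The next lemma is well known; cf.\ \cite{CG}.

\begin{lemma}\label{decay}
Each $\mathcal C_k$ is invariant under $\mathcal L$. For $u\in\mathcal C_k$ one
has $\mathcal H_tu=e^{t\mathcal L}u$ and
\[
\|\mathcal H_tu\|_2\le e^{-\omega kt}\,\|u\|_2,\qquad t>0.
\]
\end{lemma}

\begin{proof}
Writing $B=(b_{ij})$ and using \eqref{Lyapunov}, we have
\[
\mathcal L=\sum_{i,j}b_{ij}\,(x_j-\partial_j)\,\partial_i
=\sum_{i,j}b_{ij}\,\partial_j^*\partial_i,
\]
so $\mathcal L$ preserves $\mathcal C_k$. Formula \eqref{Kolmogorov} shows that
the semigroup preserves the finite-dimensional space of polynomials of degree
at most $k$, and that $\mathcal H_tu=u+t\mathcal Lu+O(t^2)$ in this space as
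$t\to0$. Hence $\mathcal H_t=e^{t\mathcal L}$ there. For $u\in\mathcal C_k$,
\eqref{Lyapunov} and \eqref{number} give
\[
(\mathcal Lu,u)=\sum_{i,j}b_{ij}\,(\partial_iu,\partial_ju)
=-\frac12\int\langle Q\nabla u,\nabla u\rangle\,d\gamma\le-\omega k\,\|u\|_2^2 .
\]
Thus $\frac d{dt}\|\mathcal H_tu\|_2^2\le-2\omega k\,\|\mathcal H_tu\|_2^2$, and
the estimate follows.
\end{proof}

We shall also use the locality of weak derivatives, in the following standard
form \cite[Lemma 7.7]{GT}: if $v\in W^{1,1}_{\rm loc}(\R^n)$ and $s\in\R$, then
\begin{equation}\label{local}
\nabla v=0\qquad\text{a.e.\ on }\{v=s\}.
\end{equation}

\section{The negative powers of \texorpdfstring{$-\mathcal L$}{-L}}\label{powers}

Lemma~\ref{decay} implies that $\|\mathcal H_tP_0^\perp f\|_2\le
e^{-\omega t}\|f\|_2$. So the integral \eqref{potential} converges in $L^2$, and
$\mathcal I_a$ is a bounded operator from $L^2$ into $L^2_0$ which annihilates
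the constants. It maps each $\mathcal C_k$ into itself, commutes there with
$\mathcal L$, and satisfies
\begin{equation}\label{Iak}
\|\mathcal I_ah\|_2\le(\omega k)^{-a}\,\|h\|_2,\qquad h\in\mathcal C_k,\quad k\ge1.
\end{equation}
The beta integral and the fundamental theorem of calculus give, respectively,
\begin{equation}\label{algebra}
\mathcal I_a\,\mathcal I_b=\mathcal I_{a+b}\qquad\text{and}\qquad
-\mathcal L\,\mathcal I_1=I\qquad\text{on }\mathcal C_k,\quad k\ge1.
\end{equation}

\begin{proposition}\label{L2}
The operator $\mathcal I_{m/2}$ maps $L^2$ into $W^{m,2}_{\rm loc}(\R^n)$, and
$R$ is bounded on $L^2$. Moreover, $R\,\mathcal C_k\subset\mathcal C_{k-m}$ for
all $k$, and $R$ does not vanish identically on $\mathcal C_m$.
\end{proposition}

\begin{proof}
Let $|\beta|\le m$ and $h\in\mathcal C_k$ with $k\ge1$. Then
$D^\beta\mathcal I_{m/2}h\in\mathcal C_{k-|\beta|}$, and by \eqref{number} and
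\eqref{Iak}
\[
\|D^\beta\mathcal I_{m/2}h\|_2\le k^{|\beta|/2}\,(\omega k)^{-m/2}\,\|h\|_2
\le\omega^{-m/2}\,\|h\|_2 .
\]
By orthogonality, $\|D^\beta\mathcal I_{m/2}h\|_2\le\omega^{-m/2}\|h\|_2$ for
every polynomial $h$. This extends to all $h\in L^2$, since convergence in $L^2$
implies convergence in the sense of distributions. Only the last assertion
remains. By \eqref{algebra}, $(\mathcal I_{m/2})^2=(\mathcal I_1)^m$ is
invertible on $\mathcal C_m$, and thus so is $\mathcal I_{m/2}$. If $|\beta|=m$
and the coefficient $p_\beta$ of $\xi^\beta$ in $p$ is nonzero, then
$p(D)H_\beta=\beta!\,p_\beta\ne0$.
\end{proof}

We write $M>0$ for the norm of $R$ on $L^2$.

The following maximum principle is what singles out the orders $1$ and $2$. It
is a form of a classical inequality for Markov generators; see
\cite[Chapter~I]{MR}.

\begin{lemma}\label{max}
Let $a\in\{1/2,1\}$. Then
\begin{equation}\label{maxprinciple}
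\big(h,(\mathcal I_ah-s)^+\big)\ge0,\qquad h\in L^2_0,\quad s\in\R .
\end{equation}
In particular, $(\mathcal I_ah,h)\ge0$ for all $h\in L^2$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{maxprinciple} is continuous in $h\in L^2_0$, so we
may assume that $h$ is a polynomial. Let $u=\mathcal I_ah$ and $v=u-s$. Since
$u-\mathcal H_tu=v-\mathcal H_tv$ and $\mathcal H_tv\le\mathcal H_t(v^+)$,
\begin{equation}\label{Markov}
(u-\mathcal H_tu,v^+)\ge\|v^+\|_2^2-\big(\mathcal H_t(v^+),v^+\big)\ge0,\qquad t>0 .
\end{equation}
If $a=1$, then $h=-\mathcal Lu=\lim_{t\to0}(u-\mathcal H_tu)/t$. If $a=1/2$,
then \eqref{algebra} and an integration by parts yield
\[
h=\mathcal I_{1/2}(-\mathcal Lu)
=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\frac d{dt}(u-\mathcal H_tu)\,dt
=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}\,(u-\mathcal H_tu)\,dt .
\]
There are no boundary terms, because $\|u-\mathcal H_tu\|_2=O(\min(t,1))$. In
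both cases, \eqref{Markov} gives $(h,v^+)\ge0$, which is \eqref{maxprinciple}.

Taking $s=0$ and adding the inequalities for $h$ and $-h$, we get
$(\mathcal I_ah,h)\ge0$ for $h\in L^2_0$. This quantity does not change when a
constant is added to $h$.
\end{proof}

\section{A decomposition at height \texorpdfstring{$\lambda$}{lambda}}\label{decomp}

We first recall a basic existence result for variational inequalities
(see \cite{LS}), together with its proof.

\begin{lemma}\label{VI}
Let $K\subset L^2$ be nonempty, closed, bounded and convex, and let $V$ be a
bounded linear operator on $L^2$ with $(Vh,h)\ge0$ for all $h$. For each
$f\in L^2$ there exists $g\in K$ such that
\[
\big(V(f-g),h-g\big)\le0\qquad\text{for all }h\in K.
\]
\end{lemma}

\begin{proof}
The nearest-point projection $\Pi$ onto $K$ is $1$-Lipschitz and satisfies
$(z-\Pi z,h-\Pi z)\le0$ for $h\in K$. Let $V_\varepsilon=V+\varepsilon I$ with
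$\varepsilon>0$. For small $\tau>0$,
\[
\|I-\tau V_\varepsilon\|^2\le1-2\tau\varepsilon+\tau^2\|V_\varepsilon\|^2<1 .
\]
Then $g\mapsto\Pi\big(g+\tau V_\varepsilon(f-g)\big)$ is a strict contraction of
$K$, and its fixed point $g_\varepsilon$ satisfies
$(V_\varepsilon(f-g_\varepsilon),h-g_\varepsilon)\le0$ for all $h\in K$. As $K$
is bounded, $(V(f-g_\varepsilon),h-g_\varepsilon)\le C\varepsilon$ with $C$
independent of $\varepsilon$. The function $g\mapsto(V(f-g),h-g)$ is continuous
and convex, hence weakly lower semicontinuous. So any weak limit point $g$ of
$g_\varepsilon$ as $\varepsilon\to0$ will do.
\end{proof}

\begin{proposition}\label{decomposition}
Let $a\in\{1/2,1\}$, let $f\in L^2$ be strictly positive, and let
$\lambda>\|f\|_1$. There exist a function $g$ and a set $E$ such that
\[
0\le g\le\lambda,\qquad\|g\|_1=\|f\|_1,\qquad\gamma(E)\le\|f\|_1/\lambda,
\]
and $\mathcal I_a(f-g)$ is a.e.\ constant outside $E$.
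\end{proposition}

\begin{proof}
The set
\[
K=\Big\{h\in L^2:\ 0\le h\le\lambda,\ \int h\,d\gamma=\int f\,d\gamma\Big\}
\]
is closed, bounded and convex, and it contains the constant $\|f\|_1$. By
Lemmata \ref{max} and \ref{VI}, there is a $g\in K$ such that the potential
$u=\mathcal I_a(f-g)$ satisfies
\begin{equation}\label{extremal}
(u,h)\le(u,g)\qquad\text{for all }h\in K.
\end{equation}
Since $0<\|f\|_1/\lambda<1$, we can choose $s\in\R$ with
\[
\gamma\{u>s\}\le\|f\|_1/\lambda\le\gamma\{u\ge s\}.
\]
We let $E=\{u>s\}$, and it only remains to show that $u\ge s$ a.e.

As in the bathtub principle \cite[Theorem 1.14]{LL}, let $h$ equal $\lambda$ on
$\{u>s\}$, zero on $\{u<s\}$, and a constant on $\{u=s\}$. By the choice of $s$,
this constant can be taken so that $h\in K$. Since $h$ and $g$ have the same
integral and $g\le\lambda$, \eqref{extremal} gives
\[
\lambda\,\|(u-s)^+\|_1=(u-s,h)\le(u-s,g)\le\lambda\,\|(u-s)^+\|_1-\big((s-u)^+,g\big).
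\]
Thus $(g,(s-u)^+)\le0$. On the other hand, Lemma~\ref{max} applied to
$g-f\in L^2_0$ at the level $-s$ says that $(g-f,(s-u)^+)\ge0$. Therefore
\[
\big(f,(s-u)^+\big)\le\big(g,(s-u)^+\big)\le0 .
\]
Because $f>0$, this forces $(s-u)^+=0$ a.e.
\end{proof}

\section{The case \texorpdfstring{$|\alpha|\le2$}{of order at most 2}}\label{sufficiency}

Let $m\in\{1,2\}$ and $f\in L^2$. We claim that
\begin{equation}\label{claim}
\gamma\{|Rf|>M\lambda\}\le\frac2\lambda\,\|f\|_1,\qquad\lambda>0,
\end{equation}
which is \eqref{weak}. Since $\gamma$ is a probability measure, we may assume
that $\lambda>\|f\|_1$.

For small $\varepsilon>0$, Proposition~\ref{decomposition} with $a=m/2$ applies
to $f^++\varepsilon$ and to $f^-+\varepsilon$. It produces functions $g_1$,
$g_2$ and sets $E_1$, $E_2$. With $g=g_1-g_2$ and $E=E_1\cup E_2$, we have
\[
|g|\le\lambda,\qquad\|g\|_1\le\|f\|_1+2\varepsilon,\qquad
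\gamma(E)\le(\|f\|_1+2\varepsilon)/\lambda,
\]
and $u=\mathcal I_{m/2}(f-g)$ is a.e.\ constant outside $E$.

By Proposition~\ref{L2}, $u\in W^{m,2}_{\rm loc}(\R^n)$. Hence \eqref{local}
shows that $\nabla u=0$ a.e.\ outside $E$. If $m=2$, we apply \eqref{local}
again, to each $\partial_ju$, and see that also $\nabla^2u=0$ a.e.\ outside
$E$. In both cases
\[
Rf-Rg=p(D)u=0\qquad\text{a.e.\ outside }E .
\]
Chebyshev's inequality and the estimate $\|g\|_2^2\le\lambda\|g\|_1$ now give
\[
\gamma\{|Rf|>M\lambda\}\le\gamma(E)+\frac{\|Rg\|_2^2}{M^2\lambda^2}
\le\gamma(E)+\frac{\|g\|_1}\lambda\le\frac2\lambda\,\big(\|f\|_1+2\varepsilon\big).
\]
Letting $\varepsilon\to0$, we obtain \eqref{claim} and with it the first half of
Theorem~\ref{main}.

\section{Counterexamples when \texorpdfstring{$|\alpha|>2$}{the order exceeds 2}}\label{necessity}

Let $m\ge3$. We test $R$ on the exponentials
\[
f_\xi(x)=e^{\langle\xi,x\rangle-|\xi|^2/2},\qquad\xi\in\R^n,
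\]
for which $\|f_\xi\|_1=1$ and $\|f_\xi\|_2^2=e^{|\xi|^2}$. Integration by parts
shows that $(f_\xi,H_\beta)=(D^\beta f_\xi,1)=\xi^\beta$.

By Proposition~\ref{L2}, the functional $f\mapsto\int Rf\,d\gamma$ is bounded on
$L^2$, and it vanishes on $\mathcal C_k$ for $k\ne m$ but not on $\mathcal C_m$.
It is therefore the inner product with a nonzero element
$\sum_{|\beta|=m}c_\beta H_\beta$ of $\mathcal C_m$. Consequently,
\begin{equation}\label{mean}
\int Rf_\xi\,d\gamma=\sum_{|\beta|=m}c_\beta\,\xi^\beta=:q(\xi),
\end{equation}
and $q$ is a nonzero homogeneous polynomial of degree $m$.

Suppose that $R$ is of weak type $(1,1)$, with constant $C$. Then
\[
\gamma\{|Rf_\xi|>\lambda\}\le\min\Big(1,\ \frac C\lambda,\ \frac{M^2e^{|\xi|^2}}{\lambda^2}\Big),
\qquad\lambda>0,
\]
the last bound coming from Chebyshev's inequality. We integrate in $\lambda$,
using the three bounds on $(0,1)$, $(1,e^{|\xi|^2})$ and $(e^{|\xi|^2},\infty)$,
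respectively. In view of \eqref{mean}, the result is
\[
|q(\xi)|\le\|Rf_\xi\|_1\le1+C\,|\xi|^2+M^2,\qquad\xi\in\R^n .
\]
This is impossible for a polynomial of degree $m\ge3$, and the proof of
Theorem~\ref{main} is finished.

\end{document}
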